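# The Limits of Partial Consistency with Sparse Incidental Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

Sparsity allows the coefficients of a linear regression to be estimated with an oracle property in the presence of many incidental parameters, and this phenomenon has been conjectured to be universal. We determine when it occurs in a general smooth parametric model with $n$ independent units, $s$ of which carry arbitrary incidental parameters. Below the level $(s+\sqrt n)^{-1/2}$, the minimax error for the structural parameter equals, up to constants, the value of a convex program over estimating functions. This covers every such model when $s\le n^{2/3}$, and that range is sharp.

The same program gives a necessary and sufficient condition for the oracle property. For identically distributed units, root-$n$ estimation is possible for all $s=o(n)$ if and only if there is an exactly unbiased estimating function with bounded variance. Otherwise the tolerable number of incidental parameters can be $n^\gamma$ for any $\gamma\in[1/2,1)$. We extend the rate theorem to high-dimensional structural parameters. For logistic regression with sparse fixed effects, the minimax error is of order $n^{-1/2}+s/\{n\log(e+s^2/n)\}$, so the root-$n$ form of the conjecture is false.

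## 1 Introduction

It has been known since Neyman and Scott (1948) that parameters attached to single observations can spoil the estimation of a parameter common to all of them. Fan, Tang and Shi (2012) approached this problem through sparsity. Motivated by the factor adjustment of Fan, Han and Gu (2012), they studied $Y_i=\mu_i+X_i^T\beta+\epsilon_i$ with centered covariates and few nonzero $\mu_i$. Under separation conditions, they proved that penalizing the $\mu_i$ gives an estimator of $\beta$ with an oracle property. They predicted that partial consistency extends to general parametric models, and named panel logistic regression as an example.

This paper studies that general model. We observe independent units
$$
Z_i\sim p_{i,\theta,\mu_i},\qquad i=1,\dots,n,\qquad \#\{i:\mu_i\ne0\}\le s. \tag{1.1}
$$
Here $\theta\in\mathbb R^d$ is structural, and the $\mu_i$ are deterministic elements of an arbitrary set. The index $i$ allows fixed covariates. Consistency for $s=o(n)$ is a standard consequence of robust estimation. The substantial questions concern the rate and the oracle property.

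Several lines of work bear on these questions. Kiefer and Wolfowitz (1956) made the $\mu_i$ random, and Pfanzagl (1993) and Strasser (1996) examined the resulting efficiency bound for deterministic sequences. Unbiased estimating functions were studied by Amari and Kawanabe (1997) and Bonhomme (2012). Klaassen (1987) showed that approximate unbiasedness is necessary for locally asymptotically linear estimation, and Chamberlain (2010) proved impossibility results for binary panels.

For local departures from a reference model, optimal estimating functions are given by Rieder (1994), Armstrong and Kolesár (2021) and Bonhomme and Weidner (2022). In (1.1), such departures correspond to $s=O(\sqrt n)$. Beyond that range, Kotekal and Gao (2024) found the minimax rates in the Gaussian location-scale model. For general location models, Diakonikolas et al. (2026) gave upper and lower sample size bounds that are polynomially related.

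Our main result reduces the minimax problem in (1.1) to a convex program. Its closest antecedents are the duality theorems of Donoho and Liu (1991), Juditsky and Nemirovski (2009) and Polyanskiy and Wu (2019), from which we take the idea of dualizing a two-point bound. Those theorems treat affine functionals over convex parameter sets. Here the model is not convex in $\theta$, and for $s\gg\sqrt n$ the relevant values of $\theta$ need not give contiguous laws. We find the scale up to which the problem can nevertheless be linearized.

The resulting conditions are necessary for all estimators. In particular, for identically distributed units, no penalty achieves the root-$n$ rate for all $s=o(n)$ unless the incidental parameters can be eliminated exactly by a moment condition.

Section 2 introduces the model and the program. Section 3 states the results for fixed $d$, and Section 4 lets $d$ diverge. Section 5 gives examples and Section 6 concludes. All proofs are in the appendix.

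## 2 Model and Method

Let $U\subset\mathbb R^d$ be open and let $\mathcal M$ be any set with a distinguished element $0$. For each $i$, the $p_{i,\theta,\mu}$, with $\theta\in U$ and $\mu\in\mathcal M$, are densities for a $\sigma$-finite measure. Let $\mathcal M_s$ be the set of $\boldsymbol\mu\in\mathcal M^n$ with at most $s$ nonzero entries. We omit $\mu$ from the notation when it is zero. Write $|\cdot|$ for the Euclidean norm and $H(p,q)=\|\sqrt p-\sqrt q\|_2$.

Throughout, the following hold with a constant $L\ge1$, for all $i$ and all $\theta,\theta+h\in U$.

**Assumption (A):** There are scores $\ell_{i,\theta}$ with $E_\theta(v^T\ell_{i,\theta})^4\le L^4|v|^4$ for all $v$, and
$$\big\|\sqrt{p_{i,\theta+h}}-(1+h^T\ell_{i,\theta}/2)\sqrt{p_{i,\theta}}\big\|_2\le L|h|^2 .$$

**Assumption (B):** $H(p_{i,\theta+h,\mu},p_{i,\theta,\mu})\le L|h|$ for every $\mu$.

**Assumption (C):** $\sum_i\|p_{i,\theta+h}-p_{i,\theta}\|_1\ge n|h|/L$.

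Assumptions (A) and (C) say that the model without incidental parameters is smooth and identifiable. No smoothness in $\mu$, compactness or separation is assumed. The assumptions imply that $U$ has diameter at most $2L$ and that the scores are centered. Letting $h\to0$ in (C) gives $\sum_iE_\theta|h^T\ell_{i,\theta}|\ge n|h|/L$. Hence the information $J(\theta)=\sum_iE_\theta\ell_{i,\theta}\ell_{i,\theta}^T$ has eigenvalues in $[n/L^2,nL^2]$.

Put
$$\tau=(s+\sqrt n)^{-1/2}.$$
Let $\Theta$ be a nonempty compact set, let $\Theta_\rho$ be its closed $\rho$-neighborhood, and suppose $\Theta_\tau\subset U$. The minimax error $R$ is defined by
$$
R^2=\inf_{\hat\theta}\ \sup_{\theta\in\Theta_\tau,\ \boldsymbol\mu\in\mathcal M_s}E_{\theta,\boldsymbol\mu}|\hat\theta-\theta|^2 .
$$
Define $R_a$ in the same way for the target $a^T\theta$. Estimators may be randomized. A large $\Theta$ gives the global problem, and a single point gives the local one.

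An *estimating function at $\theta$* is a sum $\Psi=\sum_i\psi_i(Z_i)$ with $E_\theta\psi_i=0$. Its size $N(\Psi)$ and slope $D\Psi$ are given by
$$
N(\Psi)^2=\sup_{\boldsymbol\mu\in\mathcal M_s}\Big\{\sum_iE_{\theta,\boldsymbol\mu}|\psi_i|^2+|E_{\theta,\boldsymbol\mu}\Psi|^2\Big\},\qquad D\Psi=\sum_iE_\theta\psi_i\ell_{i,\theta}^T .
$$
The convex programs are
$$
K(\theta)=\inf\{N(\Psi):D\Psi=I_d\},\qquad K_a(\theta)=\inf\{N(\Psi):\Psi\text{ scalar},\ D\Psi=a^T\}. \tag{2.1}
$$
Let $K$ and $K_a$ be their suprema over $\Theta$.

Let $\sigma_\theta(h)$ be the supremum of $D\Psi\,h$ over scalar $\Psi$ with $N(\Psi)\le1$. Centering $\operatorname{sign}(h^T\ell_{i,\theta})$ gives a function with $N(\Psi)\le2(\sqrt n+s)$ and $D\Psi\,h\ge n|h|/L$. Moreover, $K_a(\theta)$ and $\sigma_\theta$ are the gauge and the support function of the same convex subset of $\mathbb R^d$. Thus
$$
\sigma_\theta(h)\ge\frac{n\tau^2|h|}{2L},\qquad K_a(\theta)=\sup_{h\neq0}\frac{a^Th}{\sigma_\theta(h)}. \tag{2.2}
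$$
Also $K_a(\theta)\le|a|K(\theta)$ and $\operatorname{tr}J(\theta)^{-1}\le K(\theta)^2\le\sum_jK_{e_j}(\theta)^2$, where the lower bound is the Cauchy–Schwarz inequality. So $K$ lies, up to constants, between $n^{-1/2}$ and the gross-error rate $n^{-1/2}+s/n$.

Our estimators are built from a truncated Newton step. Given $t\in\Theta$, a nearly optimal $\Psi_t$ with $N(\Psi_t)\le\kappa$, and $\lambda>0$, set
$$
T(t,\lambda)=t+\sum_i\psi_{t,i}(Z_i)\,1\{|\psi_{t,i}(Z_i)|\le\kappa/\lambda\}, \tag{2.3}
$$
with the truncation applied to each coordinate. We start from a robust pilot and repeat (2.3) on successively finer grids, relaxing the truncation each time.

## 3 Asymptotic Properties

In this section $d$ is fixed, and constants depend only on $L$ and $d$. The first theorem holds for every $n$.

**Theorem 3.1 (Minimax Rate).** *For all $0\le s\le n$,*
$$\min(R,\tau)\asymp\min(K,\tau).$$
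*If $s\le n^{2/3}$, then $R\asymp K$.*

For $s=o(n)$ we have $\tau\gg n^{-1/2}$, so root-$n$ estimation is possible exactly when $K=O(n^{-1/2})$. At $s=n^{2/3}$, the bias $s/n$ that the exceptional units can cause equals the accuracy $s^{-1/2}$ with which those units can reveal $\theta$. Proposition 5.3 shows that this boundary cannot be moved.

### 3.1 Oracle Property and Efficiency

Suppose $s\to\infty$ and $s=o(n)$. An estimator has the *oracle property* if $J(\theta_n)^{1/2}(\hat\theta-\theta_n)$ converges in law to $N(0,I_d)$ along every sequence with $\operatorname{dist}(\theta_n,\Theta)=O(n^{-1/2})$ and $\boldsymbol\mu\in\mathcal M_s$.

**Theorem 3.2 (Oracle Property).** *An estimator with the oracle property exists if and only if*
$$\sup_{\theta\in\Theta}n\{K(\theta)^2-\operatorname{tr}J(\theta)^{-1}\}\to0 .$$

The root-$n$ rate may survive when the oracle property fails. Its constant is measured by the local asymptotic minimax risk
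$$
v_a=\lim_{M\to\infty}\limsup_{n\to\infty}\ \inf_T\ \sup_{\theta\in\Theta_{M/\sqrt n},\ \boldsymbol\mu\in\mathcal M_s}E_{\theta,\boldsymbol\mu}\min\{n(T-a^T\theta)^2,M\}.
$$
Write $K_a[s']$ for $K_a$ computed at sparsity $s'$.

**Theorem 3.3 (Efficiency Bound).** *If $K=O(n^{-1/2})$, then for every sequence $s'=o(s)$,*
$$\limsup_n nK_a[s']^2\le v_a\le\limsup_n nK_a[s]^2 .$$

### 3.2 Identically Distributed Units

Suppose the densities depend on neither $i$ nor $n$, as when the covariates are random and are part of $Z_i$. Since $N$ is convex and permutation invariant, we may take $\psi_i=\psi/n$ in (2.1). Then $nN(\Psi)^2$ lies between the maximum and the sum of
$$
E_\theta|\psi|^2,\qquad \frac sn\sup_\mu E_{\theta,\mu}|\psi|^2,\qquad \frac{s^2}n\sup_\mu|E_{\theta,\mu}\psi|^2. \tag{3.1}
$$
Call $\psi$ *exact at $\theta$* if $E_{\theta,\mu}\psi=0$ for every $\mu$. With $\inf\emptyset=\infty$, define
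$$
V_a=\lim_{M\to\infty}\sup_{\theta\in\Theta}\ \inf\Big\{E_\theta\psi^2:\ \psi\text{ exact at }\theta,\ E_\theta\psi\ell_\theta=a,\ \sup_\mu E_{\theta,\mu}\psi^2\le M\Big\}.
$$

**Theorem 3.4 (Necessity of Exact Estimating Functions).** *We have $R=O(n^{-1/2})$ for every sequence $s=o(n)$ if and only if $V_a<\infty$ for every $a$. In that case, the largest value of $v_a$ over such sequences is $V_a$.*

An estimator with root-$n$ risk for unrestricted $\boldsymbol\mu$ also has it for sparse $\boldsymbol\mu$. Exact moment conditions are therefore necessary in the original Neyman–Scott problem too.

**Corollary 3.5 (The Threshold $\sqrt n$).** *Let $s\to\infty$ and $s=o(n)$.*

1. *If $s=o(\sqrt n)$, the oracle property is attainable, even without identical distributions.*
2. *Suppose that, for some $\theta\in\Theta$ and $\mu$, the law $P_{\theta,\mu}$ has a density in $L^2(P_\theta)$ and $E_{\theta,\mu}\ell_\theta\ne0$. Then the oracle property requires $s=o(\sqrt n)$.*
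3. *Suppose $p_{\theta,\mu}\le Lp_\theta$ for all $\theta,\mu$, and let $s\gg\sqrt n$. Let $\ell_*$ be the residual of $\ell_\theta$ after projection in $L^2(P_\theta)$ on the closed span of the ratios $p_{\theta,\mu}/p_\theta$, and put $I_*(\theta)=E_\theta\ell_*\ell_*^T$. If $\inf_\Theta\lambda_{\min}(I_*)=0$, then $\sqrt nR\to\infty$. Otherwise $v_a=\sup_\Theta a^TI_*(\theta)^{-1}a$.*

In part 3 the bound does not depend on $s$. Any number of incidental parameters between $\sqrt n$ and $n$ has the same first-order cost.

**Remark 1 (The Linear Model).** In the model of Fan, Tang and Shi, $X\varphi(Y-X^T\beta)$ is exact for every bounded $\varphi$, because $EX=0$. This special feature is what allows $s$ to exceed $\sqrt n$ there.

### 3.3 Errors Larger than $\tau$

Above $\tau$ the problem is no longer linear. For completeness we record what the testing method of Birgé (1984) and Le Cam (1986) gives in that range. For sequences of densities, put
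$$\Delta(f,f')=\sum_i\int\frac{(f_i-f'_i)^2}{f_i+f_i'}.$$
Let $\Delta_s(t,u)$ be the infimum of $\Delta(f,f')$ when each $f_i$ is a finite mixture of the $p_{i,t,\mu}$ and each $f_i'$ is a finite mixture of the $p_{i,u,\mu}$. On each side, the weights on $\mu\ne0$ must sum over $i$ to at most $s$. Define
$$\omega_s(x)=\sup\{|t-u|:t,u\in\Theta_\tau,\ \Delta_s(t,u)\le x\}.$$

**Proposition 3.6.** *For $n\ge2$ and all $s\le n$, we have $\ \omega_{s/16}(1/2)/8\le R\le\omega_s(C\log n)+Cn^{-1/2}$.*

## 4 Diverging Number of Structural Parameters

For linear functionals, the characterization has constants that do not depend on the dimension.

**Theorem 4.1 (Dimension-Free Minimax Rate).** *Let $d$ be arbitrary and $s\le n^{2/3}$. Suppose $\Theta$ has a $\tau$-net $\mathcal N\subset\Theta$ with $\log|\mathcal N|\le Ln\tau^2$. Then $R_a\asymp K_a$ for every $a$, with constants depending only on $L$.*

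If $\Theta$ consists of $k$-sparse vectors, the entropy condition holds when $k\log(dn)\lesssim n/(s+\sqrt n)$. Thus $d$ may far exceed $n$, which is the other extension anticipated by Fan, Tang and Shi. The risk is then taken over the approximately sparse set $\Theta_\tau$.

## 5 Examples

### 5.1 Logistic Regression with Sparse Fixed Effects

Let $P(Y_{it}=1\mid X_{it})=F(\mu_i+\theta X_{it})$ independently for $t=1,\dots,T$. Here $F$ is the logistic distribution function, the $X_{it}$ are independent standard normal variables, and $\mu_i\in\mathbb R$. Assumptions (A)–(C) hold on bounded intervals.

**Theorem 5.1 (Logistic Rate).** *For $T=1$ and $s\le n/4$, the minimax root mean squared error over $\theta\in[1,2]$ and $\boldsymbol\mu\in\mathcal M_s$ is of order*
$$\frac1{\sqrt n}+\frac{s}{n\log(e+s^2/n)} .$$

So no estimator, penalized or otherwise, has the root-$n$ rate when $T=1$ and $s\gg\sqrt n$.

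For fixed $T\ge2$, the conditional likelihood score is exact and has bounded variance. Theorem 3.4 then gives the root-$n$ rate for all $s=o(n)$. However, each likelihood ratio is bounded, and Stein's identity gives
$$E_{\theta,\mu}\ell_\theta=T\theta\,E\{F'(\mu+\theta X)-F'(\theta X)\}.$$
This is nonzero for large $\mu$ if $\theta\ne0$. By Corollary 3.5, when $\Theta\neq\{0\}$ the oracle property is attainable if and only if $s=o(\sqrt n)$, for every fixed $T$.

### 5.2 Sharpness of the Conditions

The dichotomy in part 3 of Corollary 3.5 fails without bounded likelihood ratios.

**Proposition 5.2 (Intermediate Thresholds).** *For every $\gamma\in(1/2,1)$ there is a model with identically distributed units in which, for $s=o(n)$, we have $R=O(n^{-1/2})$ if and only if $s=O(n^\gamma)$.*

**Proposition 5.3 (The Boundary $n^{2/3}$).** *There is a model with identically distributed units and four outcomes in which $K/R\to\infty$ whenever $s\gg n^{2/3}$.*

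## 6 Conclusion and Discussion

Partial consistency is universal as a statement about consistency, but its root-$n$ and oracle forms are not. Both are decided by the program (2.1), which also gives the slower rates up to the level $\tau$.

Some questions remain. Above $\tau$, our general bounds differ by a logarithm in the divergence and a constant factor in $s$. The estimators use a bound on $s$, and we have not studied adaptation to it. Finally, (2.1) can be infinite-dimensional and the pilot searches a net, so we make no claim of computational efficiency.

## Appendix

In Lemmas A.1–A.5, constants depend only on $L$. We use three standard facts.

**On divergences.** We have $\sum_iH^2(f_i,f_i')\le\Delta(f,f')\le2\sum_iH^2(f_i,f_i')$. The total variation distance between the product laws is at most $\{\sum_iH^2(f_i,f'_i)\}^{1/2}$, and $H^2$ is jointly convex.

**On two priors.** Suppose an estimator has root mean squared error at most $r$, uniformly over $\mathcal M_s$, at two parameter values whose targets are at least $8r$ apart. At each value, put a prior on $\boldsymbol\mu$ with at most $s/16$ expected nonzero entries. By Markov's inequality, choosing the nearer target errs with probability at most $1/16+1/16$ on each side. So the two marginal laws are at total variation distance at least $3/4$.

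**On minimax equality** (K. Fan, 1953). Suppose $\Phi(g,f)$ is concave and upper semicontinuous in $g$ on a compact convex set, and affine in $f$ on a convex set. Then $\max_g\inf_f\Phi=\inf_f\max_g\Phi$.

### A.1 Lemmas for the Upper Bounds

In the next two lemmas, $t$ and $\theta=t+h$ belong to $U$, and $\boldsymbol\mu\in\mathcal M_s$. Put
$$\zeta_i=h^T\ell_{i,t},\qquad w=\sqrt s\,|h|+\sqrt n\,|h|^2 .$$

**Lemma A.1.** *If $|g_i|\le B$ and $\sum_i(E_{t,\boldsymbol\mu}g_i^2+E_tg_i^2)\le v^2$, then*
$$\sum_i|E_{\theta,\boldsymbol\mu}g_i-E_{t,\boldsymbol\mu}g_i-E_tg_i\zeta_i|\le C(vw+Bw^2),$$
$$\Big(\sum_iE_{\theta,\boldsymbol\mu}g_i^2\Big)^{1/2}\le\Big(\sum_iE_{t,\boldsymbol\mu}g_i^2\Big)^{1/2}+C(\sqrt{vBw}+Bw).$$

*Proof.* Let $p,p'$ be the densities of unit $i$ at $t$ and $\theta$, and put $v_i^2=E_{t,\boldsymbol\mu}g_i^2+E_tg_i^2$.

If $\mu_i\ne0$, then $e=\sqrt{p'}-\sqrt p$ has norm at most $L|h|$, and $p'-p=2e\sqrt p+e^2$. Hence the $i$th term of the first sum is at most $3Lv_i|h|+BL^2|h|^2$. Also $\|g_i\sqrt{p'}\|_2\le\|g_i\sqrt p\|_2+BL|h|$. There are at most $s$ such units.

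If $\mu_i=0$, write $\sqrt{p'}=(1+\zeta_i/2)\sqrt p+r$ with $\|r\|_2\le L|h|^2$. Then
$$|p'-p-\zeta_ip|\le\zeta_i^2p/2+2|r|\sqrt p+2r^2,$$
so the $i$th term is at most $C(v_i|h|^2+B|h|^4)$. Since $E_tg_i^2\zeta_i^2\le BL^2v_i|h|^2$, we also have
$$\|g_i\sqrt{p'}\|_2\le\|g_i\sqrt p\|_2+L\sqrt{Bv_i}\,|h|+BL|h|^2.$$
Sum these bounds with the Cauchy–Schwarz and Minkowski inequalities. ∎

**Lemma A.2.** *Let $\Psi$ be a scalar estimating function at $t$ with $N(\Psi)\le\kappa$, and put $g_i=\psi_i1\{|\psi_i|\le\kappa/\lambda\}$. Then*
$$\sum_i|E_{\theta,\boldsymbol\mu}g_i-E_{t,\boldsymbol\mu}\psi_i-E_t\psi_i\zeta_i|\le C\kappa(\lambda+w^2/\lambda),$$
$$\Big(\sum_iE_{\theta,\boldsymbol\mu}g_i^2\Big)^{1/2}\le\Big(\sum_iE_{t,\boldsymbol\mu}\psi_i^2\Big)^{1/2}+C\kappa\big(\sqrt{w/\lambda}+w/\lambda\big).$$

*Proof.* Put $B=\kappa/\lambda$. Then $\sum_iE_{t,\boldsymbol\mu}|\psi_i-g_i|\le\kappa^2/B=\kappa\lambda$. Since $|\psi_i-g_i|^{4/3}\le\psi_i^2B^{-2/3}$, Hölder's inequality gives
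$$\sum_iE_t|(\psi_i-g_i)\zeta_i|\le(\kappa^2B^{-2/3})^{3/4}\,Ln^{1/4}|h|\le L\kappa\sqrt{\lambda w}.$$
Apply Lemma A.1 with $v^2=2\kappa^2$, and note that $w$ and $\sqrt{\lambda w}$ are both at most $\lambda+w^2/\lambda$. ∎

The pilot is a minimum distance estimator of the type of Yatracos (1985).

**Lemma A.3.** *Let $\mathcal N\subset\Theta$ be finite and let $\varepsilon_i\in\{0,1\}$ be independent fair coins. There is an estimator $\hat t\in\mathcal N$, using only the coins and the units with $\varepsilon_i=0$, such that for all $\theta\in U$, $\boldsymbol\mu\in\mathcal M_s$ and $x>0$, with probability at least $1-2e^{-x}$,*
$$|\hat t-\theta|\le C\big\{\operatorname{dist}(\theta,\mathcal N)+s/n+\sqrt{(x+\log|\mathcal N|)/n}\big\}.$$

*Proof.* For $u,v\in\mathcal N$, let $\mathcal A_i^{uv}=\{p_{i,u}>p_{i,v}\}$ and put
$$m_{uv}(t)=\frac1n\sum_iP_t(Z_i\in\mathcal A_i^{uv}),\qquad\hat m_{uv}=\frac2n\sum_i(1-\varepsilon_i)1\{Z_i\in\mathcal A_i^{uv}\}.$$
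Let $\hat t$ minimize $Q(t)=\max_{u,v}|\hat m_{uv}-m_{uv}(t)|$, and let $t^*\in\mathcal N$ be nearest to $\theta$. By (B), Hoeffding's inequality and a union bound, $Q(t^*)$ obeys the stated bound. The pair $(u,v)=(\hat t,t^*)$ and (C) give $|\hat t-t^*|/(2L)\le2Q(t^*)$. ∎

### A.2 Lemmas for the Lower Bounds

Fix $\theta\in\Theta$, $|h|\le\tau$ and $\eta\in(0,1)$. Write $p_i=p_{i,\theta}$ and $p_i'=p_{i,\theta+h}$, and define $w$ as before. A *configuration* is a pair of sequences
$$f_i^-=(1-\pi_i)p_i+\pi_iq_i^-,\qquad f_i^+=(1-\pi_i)p_i'+\pi_iq_i^+,$$
where $\pi_i\in[0,1]$, $\sum_i\pi_i\le\eta s$, and $q_i^\pm$ are finite mixtures of the $p_{i,\theta,\mu}$. Configurations form a convex set. Let $\Delta_*$ be the infimum of $\Delta(f^-,f^+)$ over this set.

For bounded functions $g_i$, put
$$A=\sum_i\int g_i(p_i'-p_i),\qquad W_i=\frac12\int g_i^2(p_i+p_i'),\qquad W=\sum_iW_i,$$
$$b_i=\sup_\mu\Big\{\Big|\int g_i(p_{i,\theta,\mu}-p_i)\Big|+\int g_i^2p_{i,\theta,\mu}\Big\},\qquad b=\max_{|S|\le s}\sum_{i\in S}b_i .$$

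**Lemma A.4.** *There are $|g_i|\le1$ such that*
$$A-W\ge\frac{\Delta_*}2,\qquad \frac b2\le\frac{A-W-\Delta_*/2}\eta+2\max_{|S|\le s}\sum_{i\in S}W_i+sL^2|h|^2. \tag{A.1}$$
*The estimating function $\Psi=\sum_i(g_i-E_\theta g_i)$ satisfies*
$$N(\Psi)^2\le\sum_iE_\theta g_i^2+4b+b^2,\qquad|D\Psi\,h-A|\le C(\sqrt W\,w+w^2). \tag{A.2}$$

*Proof.* Consider
$$\Phi(g,f)=\sum_i\int\big\{g_i(f_i^+-f_i^-)-g_i^2(f_i^++f_i^-)/2\big\}.$$
It is affine in $f$. It is concave and weak-star upper semicontinuous in $g$ on the product of the unit balls of $L^\infty$. Its maximum is $\Delta(f^-,f^+)/2$, attained at $g_i=(f_i^+-f_i^-)/(f_i^++f_i^-)$. By minimax equality, a single $g$ has $\Phi(g,f)\ge\Delta_*/2$ for all $f$. Taking $\pi_i=0$ gives the first inequality.

Next take $\pi_i=\eta1\{i\in S\}$ with $|S|\le s$. Rearranging gives
$$\sum_{i\in S}\int\big\{g_i(q_i^--q_i^+)+g_i^2(q_i^++q_i^-)/2\big\}\le\frac{A-W-\Delta_*/2}\eta+\sum_{i\in S}\Big\{W_i-\int g_i(p_i'-p_i)\Big\}.$$
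On the right, $|\int g_i(p_i'-p_i)|\le W_i+H^2(p_i,p_i')$. On the left, let one of $q_i^\pm$ be $p_i$ and the other be $p_{i,\theta,\mu_i}$, ordered so that the linear term is nonnegative. The supremum over the $\mu_i$ is at least $\sum_{i\in S}b_i/2$. This proves (A.1).

A unit with $\mu_i\neq0$ contributes at most $4b_i$ to the second moments in $N(\Psi)^2$ and at most $b_i$ to the bias. This gives the bound on $N(\Psi)$. The slope bound is Lemma A.1 with $\boldsymbol\mu=0$. ∎

**Lemma A.5.** *There are $c_0,c_1>0$ such that $\sigma_\theta(h)\ge c_1$ whenever $\theta\in\Theta$, $|h|\le c_0\tau$ and $a^Th>8R_a$.*

*Proof.* Take $\eta=1/16$. The law $\bigotimes f_i^-$ arises at $\theta$ from a product prior with at most $s/16$ expected nonzero entries. By (B) and convexity, $\bigotimes f_i^+$ is within total variation $L\sqrt s|h|$ of a law arising in the same way at $\theta+h$. Hence $3/4\le\sqrt{\Delta_*}+Lc_0$, and $\Delta_*\ge1/4$ for small $c_0$.

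Now (A.1) gives $A\ge W+1/8$ and $b\le CA$. Since $w\le2c_0$, (A.2) gives $N(\Psi)\le CA$ and $D\Psi\,h\ge A/2$ for small $c_0$. ∎

### A.3 Proof of Theorem 3.1

**On the lower bound.** Suppose $8R<r\le c_0\tau$. Lemma A.5, with $a=u$ and $h=ru$, gives $\sigma_\theta(u)\ge c_1/r$ for every unit vector $u$ and every $\theta\in\Theta$. By (2.2), $K\le\sqrt d\,r/c_1$. Therefore $R\ge c\min(K,\tau)$.

**On the upper bound.** It suffices to prove $R\le CK$ when $K\le c_2\tau$ for a small constant $c_2$. Put $\kappa=2K$ and $\delta_j=2^j\tau$. Let $\mathcal N_j$ be a maximal $\delta_j$-separated subset of $\Theta$. For each $t$ in these nets, choose $\Psi_t$ with slope $I_d$ and $N(\Psi_t)\le\kappa$.

By Lemma A.3 on $\mathcal N_0$, the pilot has error at most $C_0/(\tau\sqrt n)$, with $C_0\geq 1$, except with probability $2e^{-\sqrt n}$. Let $j^*$ be the least $j\ge0$ with $\delta_j\ge C_0/(\tau\sqrt n)$. Then $\delta_{j^*}\le2C_0/(\tau\sqrt n)$.

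Let $u_{j^*}$ be the pilot. For $j=j^*,\dots,0$, perform two steps:

1. Let $t_j\in\mathcal N_j$ be nearest to $u_j$.
2. Let $u_{j-1}$ be the projection of $T(t_j,2^j)$ on the ball of radius $\delta_j$ about $u_j$.

The estimator is $\hat\theta=u_{-1}$.

Fix $\theta\in\Theta_\tau$ and $\boldsymbol\mu\in\mathcal M_s$. At most $9^d$ points $t\in\mathcal N_j$ lie within $4\delta_j$ of $\theta$. For these points and $j\le j^*$,
$$w\le4\sqrt s\,\delta_j+16\sqrt n\,\delta_j\delta_{j^*}\le C2^j.$$
By Lemma A.2, $T(t,2^j)$ has variance at most $C\kappa^2$. Its bias is at most $C2^j\kappa$, which is at most $\delta_j/4$ for small $c_2$. Its summands are bounded by $\kappa$ in each coordinate. Let $\xi_j$ be the largest deviation of these statistics from their means. Bernstein's inequality gives $P(\xi_j>x\kappa)\le Ce^{-cx}$.

Suppose $|u_j-\theta|\le\delta_j$. Since $\operatorname{dist}(\theta,\mathcal N_j)\le2\delta_j$, we have $|t_j-\theta|\le4\delta_j$. The ball in step 2 contains $\theta$, so the projection does not increase the error. Thus $\xi_j\le\delta_j/4$ implies $|u_{j-1}-\theta|\le\delta_j/2$. In any case, the remaining moves total at most $2\delta_j$.

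Consider the largest $j\ge1$, if any, with $\xi_j>\delta_j/4$. When the pilot succeeds, we obtain
$$|\hat\theta-\theta|^2\le(C\kappa+\xi_0)^2+\sum_{j=1}^{j^*}9\delta_j^2\,1\{\xi_j>\delta_j/4\}.$$
The expectation of the right side is at most $C\kappa^2+C\sum_j\delta_j^2e^{-c\delta_j/\kappa}\le C\kappa^2$. The error is always bounded by a constant, so failure of the pilot adds at most $Ce^{-\sqrt n}\le C\kappa^2$.

**On the range $s\le n^{2/3}$.** Here $n\tau^3\ge2^{-3/2}$. So $K\le C\tau$ by (2.2), and $R\le C\tau$ by Lemma A.3. The minima with $\tau$ can therefore be removed. ∎

### A.4 Proofs of Theorems 3.2 and 3.3

We first note that $J(t)-J(\theta)=o(n)$ if $t\in\Theta$ and $|t-\theta|=o(\tau)$. Take a unit vector $v$ and $|t-\theta|\ll x\ll\tau$. By (A),
$$2H(p_{i,t+xv},p_{i,t})/x=\{E_t(v^T\ell_{i,t})^2\}^{1/2}+O(x),$$
and likewise at $\theta$. By (B), the two left sides differ by $O(|t-\theta|/x)$.

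**On the upper bound in Theorem 3.3.** Choose $n^{-1/2}\ll\rho\ll\tau$. Partition $\mathbb R^d$ into cubes of side $\rho$ with an independent uniform shift. Assign to each cube the point of a finite $\rho$-net of $\Theta$ nearest to its center. Let $\hat t$ be the point assigned to the cube containing the estimator of Theorem 3.1.

That estimator has error $O(n^{-1/2})$. So, with probability tending to one uniformly, $\hat t$ equals the point $t$ assigned to the cube containing $\theta$. This $t$ is independent of the data, and $|t-\theta|=O(\rho)$.

At $\hat t$, take the scalar version of step (2.3), with slope $a^T$, $N(\Psi_t)\le(1+1/n)K_a(t)$, $\kappa=C/\sqrt n$ and $\lambda=\sqrt{\rho/\tau}$. Both $\lambda$ and $w/\lambda$ tend to zero. By Lemma A.2, the step from $t$ has mean squared error at most $N(\Psi_t)^2+o(1/n)$. The loss in $v_a$ is bounded, so the event $\hat t\ne t$ is negligible.

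**On sufficiency in Theorem 3.2.** Use the same construction with slope $I_d$ and $N(\Psi_t)^2\le\operatorname{tr}J^{-1}+o(1/n)$, where $J=J(t)$. The slope constraint gives
$$\sum_iE_t|\psi_i-J^{-1}\ell_{i,t}|^2=\sum_iE_t|\psi_i|^2-\operatorname{tr}J^{-1}=o(1/n). \tag{A.3}$$
Since $s=o(n)$, the units with $\mu_i=0$ already contribute $\operatorname{tr}J^{-1}-o(1/n)$ to $N(\Psi_t)^2$. Hence
$$\sum_{i:\mu_i\ne0}E_{t,\boldsymbol\mu}|\psi_i|^2+|E_{t,\boldsymbol\mu}\Psi_t|^2=o(1/n). \tag{A.4}$$
By Lemma A.2, $T(t,\lambda)$ has bias $o(n^{-1/2})$.

Let $g_i$ be the truncated $\psi_i$. Put $\chi_i=J^{-1}\ell_{i,t}1\{|\ell_{i,t}|\le k\}$, where $k\to\infty$ and $k^2(\rho+s/n)\to0$. Eventually $|\chi_i|\le\kappa/(2\lambda)$, and so $|g_i-\chi_i|\le|\psi_i-\chi_i|$. Lemma A.1 with (A.3) and (A.4) gives $\sum_iE_{\theta,\boldsymbol\mu}|g_i-\chi_i|^2=o(1/n)$. Therefore
$$T(t,\lambda)-\theta=\sum_i(\chi_i-E_{\theta,\boldsymbol\mu}\chi_i)+o_P(n^{-1/2}).$$
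The summands are $O(k/n)=o(n^{-1/2})$. All but $s$ units have laws within total variation $O(\rho)$ of $p_{i,t}$, so the sum has covariance $J^{-1}+o(1/n)$. Lindeberg's theorem gives the oracle property.

**On a least favorable path.** For the converses, let $\theta\in\Theta$, $h=O(n^{-1/2})$ and $\eta=1/2$. Take a configuration with $\Delta(f^-,f^+)\le\Delta_*+o(1)$, and put
$$Q_x=\bigotimes_i\{(1-x)f_i^-+xf_i^+\},\qquad0\le x\le1.$$
We claim that, uniformly in $x$, the law $Q_x$ is within total variation $o(1)$ of a mixture of the laws $P_{\theta+xh,\boldsymbol\mu}$ with $\boldsymbol\mu\in\mathcal M_s$.

Drop the index $i$ and write $e=\sqrt{p'}-\sqrt p=\zeta\sqrt p/2+r$ as in Lemma A.1. Since $(1-x)p+xp'=(\sqrt p+xe)^2+x(1-x)e^2$,
$$0\le\sqrt{(1-x)p+xp'}-(\sqrt p+xe)\le\min(|e|,e^2/\sqrt p)\le\zeta^2\sqrt p+2|r|.$$
By (A), it follows that $H((1-x)p+xp',p_{\theta+xh})\le C|h|^2$. Moving the $q_i^\pm$ to $\theta+xh$ as well, the total cost in squared Hellinger distance is $O(n|h|^4+s|h|^2)=o(1)$. The resulting prior leaves $\mathcal M_s$ with probability at most $2/s$, by Chebyshev's inequality. This proves the claim.

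For $|x-1/2|\le\delta<1/2$, the Fisher information of $Q_x$ is at most
$$\{2\Delta_*+o(1)\}/(1-2\delta). \tag{A.5}$$

Let $g$ be given by Lemma A.4 and put $\Delta_0=\Delta(p,p')$. By (A), $\Delta_0\le h^TJ(\theta)h/2+o(1)$. By (A.1) and the Cauchy–Schwarz inequality,
$$W+\Delta_*/2\le A\le\sqrt{2W\Delta_0}. \tag{A.6}$$
So $A$, $W$ and $b$ are bounded. Since $w\to0$, Lemma A.1, applied from both $\theta$ and $\theta+h$, gives $\sum_iE_\theta g_i^2=W+o(1)$.

**On necessity in Theorem 3.2.** Take any sequences $\theta\in\Theta$ and $h$ with $h^TJ(\theta)h=1$. If $\hat\theta$ has the oracle property, then $h^TJ(\theta)(\hat\theta-\theta)$ converges in law to $N(x,1)$ under $Q_x$.

By (A.5), $H(Q_{1/2-\delta},Q_{1/2+\delta})\le\delta\{2\Delta_*/(1-2\delta)\}^{1/2}+o(1)$. Hellinger distance decreases on passing to a statistic and is lower semicontinuous under weak convergence. The two normal limits are at distance $\delta+o(\delta)$. Letting $\delta\to0$ yields $\liminf\Delta_*\ge1/2$.

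Since $\Delta_*\le\Delta_0\le1/2+o(1)$, both tend to $1/2$. With $g_i^\circ=(p_i'-p_i)/(p_i'+p_i)$, it follows from (A.1) that
$$\frac12\sum_i\int(g_i-g_i^\circ)^2(p_i+p_i')=\frac{\Delta_0}2-(A-W)\to0 .$$
Hence $W\to1/4$ and $A\to1/2$, and $\max_{|S|\le s}\sum_{i\in S}W_i\le o(1)+Cs|h|^2\to0$. Then (A.1) gives $b\to0$, and (A.2) gives $\sigma_\theta(h)\ge1-o(1)$.

The sequences were arbitrary. So (2.2) gives $K_a(\theta)^2\le(1+o(1))a^TJ(\theta)^{-1}a$ uniformly on $\Theta$. Sum over the coordinate vectors $a$.

**On the lower bound in Theorem 3.3.** Suppose $\limsup nK_a[s']^2>v'>v''>v_a$, and let $\sigma'$ denote $\sigma$ at sparsity $s'$. Fix a large $y$. By (2.2), along a subsequence there are $\theta\in\Theta$ and $h$ with $\sigma_\theta'(h)=y$ and $n(a^Th)^2\ge v'y^2$. Also $|h|\le K\sigma_\theta(h)\le Ky=O(n^{-1/2})$.

Take $M$ large and an estimator whose truncated risk is at most $v''$. Project it on the segment from $a^T\theta$ to $a^T(\theta+h)$. This yields an estimator of $x$ under $Q_x$ with mean squared error at most $v''/(v'y^2)+o(1)$.

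The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by the reciprocal of the average Fisher information plus the prior information. The squared cosine prior on $|x-1/2|\le\delta$ has information $\pi^2/\delta^2$. By (A.5),
$$\frac{2\Delta_*}{1-2\delta}+\frac{\pi^2}{\delta^2}\ge\frac{v'y^2}{v''}-o(1).$$
Choosing $\delta$ small and then $y$ large gives $\liminf2\Delta_*>y^2$.

Now set $g_i=0$ for the $s$ units with the largest $b_i$. This changes $D\Psi\,h$ by $O(\sqrt s|h|)=o(1)$. The remaining $b_i$ are at most $b/s$, so any $s'$ of them sum to $o(1)$. At sparsity $s'$ we therefore have $N(\Psi)^2\le W+o(1)$. By (A.6), $W$ is bounded away from zero, and $A^2\ge4W(A-W)\ge2W\Delta_*$. Thus
$$y=\sigma_\theta'(h)\ge A/\sqrt W-o(1)\ge\sqrt{2\Delta_*}-o(1),$$
a contradiction. ∎

### A.5 Proofs of Theorem 3.4 and Corollary 3.5

By (3.1), $\limsup nK_a[s]^2\le V_a$ whenever $s=o(n)$. We show that, for each fixed $\eta\in(0,1)$,
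$$\liminf_n nK_a[\lfloor\eta n\rfloor]^2\ge V_a. \tag{A.7}$$
Suppose the left side is less than $v<\infty$, and fix $\theta\in\Theta$. By (3.1), there is a sequence $\psi^{(k)}$ with $E_\theta\psi^{(k)}\ell_\theta=a$ and
$$E_\theta(\psi^{(k)})^2\le v,\qquad\sup_\mu E_{\theta,\mu}(\psi^{(k)})^2\le2v/\eta,\qquad\sup_\mu|E_{\theta,\mu}\psi^{(k)}|\to0 .$$

A dominated family is dominated by a countable mixture of its members (Halmos and Savage, 1949). Let $Q$ be such a mixture of the $P_{\theta,\mu}$, with positive weight on $\mu=0$. The sequence is bounded in $L^2(Q)$. By weak compactness and Mazur's lemma, suitable convex combinations of its tails converge to some $\psi$, both in $L^2(Q)$ and almost everywhere.

Fatou's lemma preserves both second moment bounds. Uniform integrability under each $P_{\theta,\mu}$ makes $\psi$ exact, and convergence in $L^2(P_\theta)$ preserves the slope. Thus $V_a\le v$, which proves (A.7).

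A diagonal argument now gives a sequence $s'\to\infty$ with $s'=o(n)$ and $nK_a[s']^2\to V_a$. If some $V_a$ is infinite, Theorem 3.1 gives $\sqrt nR\to\infty$ at sparsity $s'$. If all are finite, it gives $R=O(n^{-1/2})$ for all $s=o(n)$. Theorem 3.3 then gives $v_a\le V_a$, with equality for $s=\lceil\sqrt{ns'}\rceil$. This proves Theorem 3.4.

**On part 1.** Truncate the scores at a level $k\to\infty$ with $sk=o(\sqrt n)$. Center them and normalize the slope to $I_d$. Then $N(\Psi)^2\le\operatorname{tr}J^{-1}+o(1/n)+Cs^2k^2/n^2$, and Theorem 3.2 applies.

**On part 2.** Suppose the oracle property holds, and put $I=J(\theta)/n$. By Theorem 3.2, (A.3) and (A.4), nearly optimal functions satisfy $\psi\to I^{-1}\ell_\theta$ in $L^2(P_\theta)$ and $(s/\sqrt n)E_{\theta,\mu}\psi\to0$. But $E_{\theta,\mu}\psi\to I^{-1}E_{\theta,\mu}\ell_\theta\ne0$.

**On part 3.** Let $s'\gg\sqrt n$ and fix $\theta$. Along a subsequence on which $nK_a(\theta)^2$ is bounded at sparsity $s'$, nearly optimal functions have a weak limit point $\psi$ in $L^2(P_\theta)$. By (3.1), $\psi$ is orthogonal to every likelihood ratio, so $E_\theta\psi\ell_*=a$. Hence
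$$\liminf_n nK_a[s']^2\ge\sup_h\frac{(a^Th)^2}{h^TI_*(\theta)h}.$$
With $s'=s$ and Theorem 3.1, this proves the first assertion. If $I_*$ is uniformly nonsingular, then $a^TI_*^{-1}\ell_*$ is exact, attains this bound, and has uniformly bounded second moments. Apply Theorem 3.3 with $\sqrt n\ll s'\ll s$. ∎

### A.6 Proof of Proposition 3.6

If $|t-u|>8R$, the two-prior bound gives $\Delta_{s/16}(t,u)\ge9/16$. This proves the lower bound.

For the upper bound, put $\Delta=\Delta_s(t,u)$. The minimax argument of Lemma A.4 gives $|g_i|\le1$ and a number $z$ such that, for all $\boldsymbol\mu\in\mathcal M_s$,
$$\sum_iE_{t,\boldsymbol\mu}(g_i+g_i^2/2)\le z-\Delta/4,\qquad\sum_iE_{u,\boldsymbol\mu}(g_i-g_i^2/2)\ge z+\Delta/4 .$$
Since $e^{\pm g_i/2}\le1\pm g_i/2+g_i^2/4$, comparing $\sum_ig_i(Z_i)$ with $z$ gives a test with both errors at most $e^{-\Delta/8}$.

Use one such test for each pair in an $n^{-2}$-net of $\Theta_\tau$. Select a point that wins all its tests with $\Delta>C\log n$, or any point if there is none. The net point $t^*$ nearest to $\theta$ gives a law within total variation $Ln^{-3/2}$ of the truth. It is therefore such a winner with probability $1-O(1/n)$. On that event, the selected point $t$ has $\Delta_s(t,t^*)\le C\log n$. ∎

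### A.7 Proof of Theorem 4.1

Let $r>8R_a$ and $a^Th=r$. If $|h|\le c_0\tau$, Lemma A.5 gives $\sigma_\theta(h)\ge c_1$. Otherwise (2.2) gives $\sigma_\theta(h)\ge c_0n\tau^3/(2L)\ge c$. Hence $K_a\le CR_a$.

For the upper bound, let $\hat t$ be the pilot of Lemma A.3 on $\mathcal N$. Each moment of $|\hat t-\theta|/\tau$ is bounded by a constant. So is each moment of $w$, computed with $h=\theta-\hat t$.

For $t\in\mathcal N$, choose $\Psi_t$ with slope $a^T$ and $N(\Psi_t)\le\kappa=2K_a$. Let $g_{t,i}$ be its truncation with $\lambda=1$, and set
$$T=a^T\hat t+2\sum_i\varepsilon_ig_{\hat t,i}(Z_i).$$
Condition on the coins and on the units used by the pilot. By Lemma A.2, the conditional variance is at most $C\kappa^2(1+w)^2$.

Put $c_i(t)=E_t\psi_{t,i}\ell_{i,t}^T(\theta-t)$, so that $\sum_ic_i(t)=a^T(\theta-t)$. Splitting the support of $\boldsymbol\mu$ by the sign of $E_{t,\boldsymbol\mu}\psi_{t,i}$ shows that $\sum_i|E_{t,\boldsymbol\mu}\psi_{t,i}|\le2\kappa$. By Lemma A.2, the conditional bias is
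$$\sum_i(2\varepsilon_i-1)c_i(\hat t)+O(\kappa(1+w^2)).$$
We have $\sum_ic_i(t)^2\le L^2\kappa^2|\theta-t|^2$. Hoeffding's inequality and a union bound over $\mathcal N$ bound the displayed sum by $L\kappa|\theta-\hat t|\,\Xi$, where
$$E\,\Xi^4\le C(1+\log|\mathcal N|)^2\le Cn^2\tau^4\le C\tau^{-4}.$$
The Cauchy–Schwarz inequality now gives $E(T-a^T\theta)^2\le C\kappa^2$. ∎

### A.8 Proof of Theorem 5.1

The use of high frequencies follows Cai and Jin (2010) and Kotekal and Gao (2024). Let $\Lambda(\omega)=\pi\omega/\sinh\pi\omega$ be the logistic characteristic function, and let $\phi$ be the normal density.

**On the upper bound.** For large $\Omega$, let $u(x)=e^{-x^2}\cos\Omega x$. Its Fourier transform $\hat u$ is a positive multiple of $e^{-(\omega-\Omega)^2/4}+e^{-(\omega+\Omega)^2/4}$. The statistic $\psi=-Yu'(X)/\phi(X)$ is bounded by $C\Omega$. Integration by parts gives
$$E_{\theta,\mu}\psi=\frac1{2\pi}\int\hat u(\omega)\Lambda(\omega/\theta)\cos(\omega\mu/\theta)\,d\omega .$$
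Let $m(\theta)$ be its value at $\mu=0$. The sample mean $\bar\psi$ has expectation in $[(1-2s/n)m(\theta),m(\theta)]$. Since $\Lambda(\omega)\ge e^{-\pi|\omega|}$, we have $m(\theta)\ge ce^{-\pi\Omega}$.

The derivative $(\log m)'(\theta)$ is the average of $(y\coth y-1)/\theta\ge0$, where $y=\pi|\omega|/\theta$, under the density proportional to $\hat u(\omega)\Lambda(\omega/\theta)$. That density gives $|\omega|\le\Omega/2$ mass at most $C\Omega e^{\pi\Omega-\Omega^2/16}$. So $(\log m)'\ge c\Omega$ for $\Omega\ge\Omega_0$.

Project $\bar\psi$ on $[m(1),m(2)]$ and apply $m^{-1}$. Put $\xi=|\bar\psi-E\bar\psi|/m(\theta)$. The error is at most $C(s/n+\xi)/\Omega$ if $\xi\le1/4$, and at most $4\xi$ otherwise. Its root mean square is thus at most
$$\frac{Cs}{n\Omega}+\frac{C\Omega e^{\pi\Omega}}{\sqrt n}.$$
Take $\Omega=\Omega_0+\frac1{20}\log(e+s^2/n)$.

**On the lower bound.** The term $n^{-1/2}$ follows from the two-prior bound with $\boldsymbol\mu=0$. For the other term, put
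$$\epsilon=\frac s{16n},\qquad\Omega=\log(e+s^2/n),\qquad\delta=\frac{c\,\epsilon}\Omega,\qquad\frac1\theta=\frac12+\delta,$$
with $c$ small. Let $r(\omega)=\Lambda(\omega/\theta)/\Lambda(\omega/2)\le1$.

The function $l=\log\Lambda$ satisfies $|l'|\le\pi$ and $|l''(y)|+|yl'''(y)|\le C/(1+y^2)$. From $\log r(\omega)=\int_{1/2}^{1/2+\delta}\omega\,l'(z\omega)\,dz$ we get
$$|r-1|\le\pi\delta|\omega|,\qquad|r'|\le C\delta,\qquad|r''|\le C\delta/(1+\omega^2)+C\delta^2 .$$

Let $\chi$ be a smooth even cutoff with values in $[0,1]$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Define $\nu$ by $\hat\nu(\omega)=(r(\omega)-1)\chi(\omega/\Omega)$. Then $\int\nu=0$, $\|\hat\nu\|_1\le C\delta\Omega^2$ and $\|\hat\nu''\|_1\le C\delta$. Consequently
$$|\nu(x)|\le C\delta\min(\Omega^2,x^{-2})\le C\delta\Omega\,k(x),$$
where $k$ is the Cauchy density with scale $1/\Omega$.

Let $G$ have an atom $1-\epsilon$ at zero and density $\epsilon k$ elsewhere, and put $G'=G+G*\nu$. Since $k*k\le2k$, we have $|G*\nu|\le\epsilon k$ for small $c$. So $G'$ is a probability measure with the same atom.

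Compare slope $\theta$ and $\mu/\theta\sim G$ with slope $2$ and $\mu/2\sim G'$. The two regression functions $F_0,F_1$ are distribution functions. Their characteristic functions are $\Lambda(\omega/2)\hat G\,r$ and $\Lambda(\omega/2)\hat G\,(1+\hat\nu)$, which agree on $[-\Omega,\Omega]$. Fourier inversion gives
$$\|F_0-F_1\|_\infty\le C\delta\int_\Omega^\infty\Lambda(\omega/2)\,d\omega\le C\delta e^{-\Omega}.$$
Also $F_0(x)(1-F_0(x))\ge e^{-2|x|}/8$. The squared Hellinger distances of the $n$ units thus sum to at most $Cn\delta^2e^{-2\Omega}$, which is below $1/2$ for small $c$. By the two-prior bound, the minimax error is at least $(2-\theta)/8\ge\delta/4$. ∎

### A.9 Proofs of Propositions 5.2 and 5.3

In both models $U=(1/3,2/3)$ and $Z=(Y,W)$. When $\mu=0$, $W=0$ and $Y$ is Bernoulli$(\theta)$. All success probabilities of $Y$ lie in $(1/6,5/6)$, and the law of $W$ is free of $\theta$, so (A)–(C) hold. Every centered $\psi$ with $E_\theta\psi\ell_\theta=1$ has $\psi(y,0)=y-\theta$.

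**On Proposition 5.2.** Put $\alpha=1-1/(2\gamma)\in(0,1/2)$. For a nonzero integer $\mu$, let $Y$ be Bernoulli with mean $\theta+\operatorname{sign}(\mu)|\mu|^{-\alpha}/6$. Independently, let $W=\mu$ with probability $1/|\mu|$, and $W=0$ otherwise. We may assume $s\ge2$. The function
$$\psi=Y-\theta-\operatorname{sign}(W)|W|^{1-\alpha}1\{|W|\le s\}/6$$
has bias at most $s^{-\alpha}$ and second moment at most $3s^{1-2\alpha}$ under every $\mu$.

Conversely, take any feasible $\psi$ and $\mu=s$. The Cauchy–Schwarz inequality on $\{W\ne0\}$ and (3.1) give
$$s^{-\alpha}/12\le|E_{\theta,\mu}\psi|+(E_{\theta,\mu}\psi^2/s)^{1/2}\le2nN(\Psi)/s .$$
So $K\asymp n^{-1/2}+s^{1-\alpha}/n$, and Theorem 3.1 applies.

**On Proposition 5.3.** For $\mu=\pm1$, let $W$ be a fair coin. Given $W$, let $Y$ be Bernoulli with mean $\theta+\mu(1-W)/6$. Every feasible $\psi$ has $E_{\theta,1}\psi-E_{\theta,-1}\psi=1/6$, so $K\ge s/(12n)$.

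If at least $n^{2/3}$ units have $W=1$, estimate $\theta$ by the average of their responses. Otherwise use the average of all responses. Let $s_0$ be the true number of nonzero $\mu_i$.

Given the $W_i$, the first average is unbiased with variance at most $n^{-2/3}$. The second has bias at most $s_0/n$ and variance at most $1/n$. If $s_0\ge4n^{2/3}$, the second is used with probability at most $e^{-s_0/8}$. Hence $R\le Cn^{-1/3}$ for every $s$. ∎
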